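# FEFFERMAN'S MAPPING THEOREM FOR DOMAINS WITH NONGENERIC CORNERS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In this paper, we prove that proper holomorphic mappings between piecewise smooth strictly pseudoconvex domains are smooth up to the boundary. For biholomorphic mappings of domains without corners this is Fefferman's theorem [F1]. Webster [W] and Forstnerič [Fo] treated domains with *generic* corners, where the normals of the faces are independent over $\mathbf C$. To our knowledge it has remained open whether this hypothesis can be removed. We will show that it can. With the definitions recalled in Section 2, the result is as follows.

**Theorem 1.** *Let $f\colon D\to D'$ be a proper holomorphic mapping between strictly pseudoconvex polyhedra in $\mathbf C^n$, $n\ge2$.*

*(a) If the faces of each domain are $C^\infty$ and meet transversally in the real sense, then $f\in C^\infty(\overline D)$ and $\operatorname{Jac}f$ has no zero on $\overline D$.*

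*(b) If the faces are real analytic, whether transversal or not, then $f$ extends to a locally biholomorphic mapping of a neighborhood of $\overline D$.*

Nongeneric corners occur in the simplest examples and cannot be perturbed away. If the boundaries of two balls cross, the edge of their intersection is a sphere of dimension $2n-2$. A generic edge carries a nowhere vanishing vector field, and this sphere does not. Moreover, a point lying on more than $n$ faces is never generic.

**Corollary 1.** *In either case of Theorem 1, $f$ maps the germ of $D$ at each $p\in\partial D$ onto the germ of $D'$ at $f(p)$, and the tangent cones are complex linearly equivalent. In particular, for domains with transversal faces, having generic corners is invariant under proper holomorphic mappings.*

Theorem 1 will be deduced from an estimate along a single curve. Let $M,M'$ be smooth strictly pseudoconvex hypersurfaces in $\mathbf C^n$, $n\ge 2$. Fix compact sets $K\subset M$, $K'\subset M'$ and a number $B\ge1$. A $C^2$ curve $\gamma\colon[0,\ell]\to K$ is called *admissible* if
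$$|\dot\gamma|+|\ddot\gamma|\le B,\qquad \operatorname{dist}(\dot\gamma,T^c_\gamma M)\ge 1/B .$$
For a smooth CR mapping $f$, the symbols $\partial^\alpha f$ and $\operatorname{Jac}f$ refer to its holomorphic extension to the pseudoconvex side.

**Theorem 2.** *There is $\epsilon=\epsilon(M,M',K,K',B)>0$ with the following property. Let $\gamma$ be admissible, with $0<\ell_0\le\ell\le1$. Let $f$ be a smooth local CR diffeomorphism from a neighborhood of $\gamma$ in $M$ into $M'$ such that*
$$f(\gamma)\subset K',\qquad \operatorname{diam}f(\gamma)\le\epsilon,\qquad \sum_{|\alpha|\le2}|\partial^\alpha f|+|\operatorname{Jac}f|^{-1}\le\Lambda\ \text{ at }\gamma(0).$$
*Then $|\operatorname{Jac}f|^{-1}$ and each $|\partial^\alpha f|$ are bounded along $\gamma$ by constants depending only on $\alpha,\ell_0,\Lambda$ and the fixed data. If $M,M'$ are real analytic, then the germ of $f$ at each point of $\gamma$ extends holomorphically to a ball whose radius depends only on $\ell_0,\Lambda$ and the fixed data.*

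Nothing here depends on the size of the neighborhood on which $f$ is defined. This matters at a nongeneric corner, where a face may be a narrow cone containing no complex tangential direction.

**Corollary 2.** *Let $O$ be a relatively compact domain with Lipschitz boundary in $M$. Let $f\colon\overline O\to M'$ be continuous, and CR and nonconstant on $O$. Then all $\partial^\alpha f$ extend continuously to $\overline O$, and $\operatorname{Jac}f\neq0$ there. If $M,M'$ are real analytic, then $f$ extends holomorphically to a neighborhood of each point of $\overline O$.*

We also obtain a theorem of Alexander type.

**Corollary 3.** *Every proper holomorphic self-mapping of a domain as in Theorem 1(a) or (b) is an automorphism.*

Our proofs use two earlier results: the theorem of Pinchuk and Tsyganov [PT] on continuous CR mappings, and Fefferman's invariant defining function and ambient metric [F2]. The idea of controlling a CR mapping by differential equations along a transversal curve goes back to Chern and Moser [CM], Pinchuk [P1] and Vitushkin [V]. For nonspherical real analytic hypersurfaces, the extension in Theorem 2 is contained in Vitushkin's germ theorem. The main new assertions are therefore those in the $C^\infty$ category, where no condition on the curvature is imposed.

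Continuity up to the corners is classical (see [R], [P2]), and we include the short proof. For the approach through the Bergman projection at generic corners see [CV], and for the singularities of the Bergman kernel at nongeneric corners see [BV]. Related boundary problems for Cartan geometries are studied in [Fr]. Real analytic boundaries without corners, pseudoconvex or not, were recently treated in [E]. We do not consider $C^\infty$ faces that fail to be transversal.

In Section 2 we derive Theorem 1 from Corollary 2. Section 3, which contains the proofs of Theorem 2 and of the corollaries, uses Theorem 1 only for Corollaries 1 and 3.

## 2. Proof of Theorem 1

We begin with the definitions. Let $D\subset\mathbf C^n$ be a bounded domain, and let $\rho_1,\dots,\rho_m$ be smooth strictly plurisubharmonic functions on a neighborhood of $\overline D$. Put
$$r=\max_j\rho_j,\qquad I(p)=\{j:\rho_j(p)=0\}.$$
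We call $D$ a *strictly pseudoconvex polyhedron* if it is a component of $\{r<0\}$ and, at every $p\in\partial D$, there is a real vector $\nu$ with $d\rho_j(\nu)<0$ for all $j\in I(p)$. For example, every nonempty finite intersection of smooth bounded strongly convex domains is of this kind.

In suitable real affine coordinates $(x,s)\in\mathbf R^{2n-1}\times\mathbf R$ centered at $p$, the domain is given in a small box by
$$s>\max_{j\in I(p)}\phi_j(x).\tag{1}$$
Here the graph of $\phi_j$ is a piece of the strictly pseudoconvex hypersurface $M_j=\{\rho_j=0,\ d\rho_j\ne0\}$. In particular, $D$ is a Lipschitz domain.

The faces are *transversal* if, at each $p\in\partial D$, the differentials $d\rho_j(p)$, $j\in I(p)$, are independent over $\mathbf R$. (This already implies the existence of $\nu$.) The corners are *generic* if the $\partial\rho_j(p)$ are independent over $\mathbf C$. The faces are *real analytic* if the $\rho_j$ are. We write $\delta$ for the distance to $\partial D$, and use primes for the objects attached to $D'$.

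We need the following result.

**Theorem** ([PT]). *A nonconstant continuous CR mapping between connected $C^\infty$ strictly pseudoconvex hypersurfaces in $\mathbf C^n$, $n\ge2$, is a local $C^\infty$ diffeomorphism.*

Throughout this section, $f$ is as in Theorem 1.

**Lemma 1.** *The mapping $f$ extends continuously to $\overline D$.*

*Proof.* The function $v(w)=\max\{r(z):f(z)=w\}$ is continuous, negative and plurisubharmonic on $D'$. Since $D'$ is Lipschitz, comparison with a Green function and Harnack's inequality give $-v\ge c\,\delta'^N$ for some $c,N>0$. Hence
$$\delta'(f(z))^N\le -Cr(z)\le C\delta(z).$$

Choose $a>0$ such that $r'-a|w|^2$ is plurisubharmonic. For a holomorphic disc $\psi\colon\overline\Delta\to D'$, the mean value inequality gives
$$a\left|\frac{d\psi}{d\zeta}(0)\right|^2\le a\left(\frac1{2\pi}\int_0^{2\pi}|\psi(e^{it})|^2dt-|\psi(0)|^2\right)\le-r'(\psi(0))\le C\delta'(\psi(0)).$$
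We apply this to the images of the affine discs of radius $\delta(z)/2$ about $z$, and get $|df(z)|\le C\delta(z)^{-1+1/(2N)}$. On a Lipschitz domain this implies Hölder continuity. ∎

By properness, $f(\partial D)\subset\partial D'$.

By a *patch* we mean a nonempty open subset $O$ of $\partial D$ with the following properties:

- it is relatively compact in a box (1) and lies in one hypersurface $M_j$;
- it is convex and relatively compact in some smooth chart of $M_j$;
- $f(O)$ lies in one hypersurface $M'_k$.

By boundary uniqueness, $f$ is not constant on a patch, so Corollary 2 applies to it. For $x\in\overline O$ put
$$P_{x,N}(z)=\sum_{|\alpha|<N}\frac{\partial^\alpha f(x)}{\alpha!}(z-x)^\alpha,$$
where the derivatives are the limits taken from within $O$.

**Lemma 2.** *Let $O$ be a patch and let $\kappa>0$. There is $\theta>0$ such that, for every $N\ge1$,*
$$|f(z)-P_{x,N}(z)|\le C_N|z-x|^{\theta N}\qquad\text{if }x\in\overline O,\ z\in D,\ \delta(z)\ge\kappa|z-x|.$$

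*Proof.* Along curves in $O$ we have $d(\partial^\alpha f)=\sum_i\partial_i\partial^\alpha f\,dz_i$. Repeated integration along segments of the chart gives
$$|f(\zeta)-P_{x,N}(\zeta)|\le C_N|\zeta-x|^N,\qquad x,\zeta\in\overline O .$$

Let $t=|z-x|$, which we may assume to be small. By convexity, $O\cap B(x,t)$ contains a surface ball of $\partial D$ of radius $ct$, with $c$ independent of $x$ and $t$. Since $D$ is Lipschitz and $\delta(z)\ge\kappa t$, this ball has harmonic measure at least $\theta=\theta(D,O,\kappa)>0$ at $z$. The function $\log|f-P_{x,N}|$ is subharmonic on $D$ and bounded above uniformly in $x$. The two-constants theorem gives the estimate. ∎

Let $R$ be the set of points near which $\partial D$ coincides with one of the $M_j$. Let $G\subset R$ be the set of points having a neighborhood in $\partial D$ which $f$ maps into one of the $M'_k$.

**Lemma 3.** *In both cases of Theorem 1, $G=R$. Moreover, each connected open subset of $G$ is mapped into one hypersurface $M'_k$.*

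*Proof.* The finitely many closed sets $\{\rho'_k\circ f=0\}$ cover $\partial D$, so $G$ is open and dense in $R$. By [PT], $f$ maps a neighborhood of each point of $G$ diffeomorphically onto an open piece of some $M'_k$.

In case (a), no other $\rho'_i$ vanishes on this piece. Indeed, $\rho'_i\le0$ there, so a zero would be a critical point of $\rho'_i|_{M'_k}$, contrary to transversality. Thus $k$ is unique and locally constant. In case (b), $f$ is real analytic on $G$ by Corollary 2, and the identity $\rho'_k\circ f=0$ persists under continuation. This proves the second assertion.

Suppose that $G\ne R$. Take a point of $G$ close to $R\setminus G$, and the largest coordinate ball about it contained in $G$. This ball is a patch $O$ whose closure contains a point $x\in R\setminus G$.

In case (b), Corollary 2 extends $f|_O$ holomorphically to a neighborhood of $x$. By boundary uniqueness, the extension agrees with $f$ on $\overline D$ near $x$. The real analytic function $\rho'_k\circ f$ vanishes on $O$, hence on $\partial D$ near $x$. So $x\in G$, a contradiction.

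In case (a), the set $I'(f(x))$ has at least two elements, since otherwise $x\in G$ by continuity. Let $L$ be the limit of $df$ at $x$ from within $O$. It is invertible by Corollary 2. Let $\partial D$ coincide with $M_j$ near $x$, and let $d\rho_j(\nu)<0$ at $x$. Lemma 2, with $N$ so large that $\theta N>1$, shows that
$$f(x+t\nu)=f(x)+tL\nu+o(t),\qquad t\downarrow0 .$$
Consequently, for every $k\in I'(f(x))$, the linear form $d\rho'_k\circ L$ is nonpositive on the half-space $\{d\rho_j<0\}$. All these forms are therefore multiples of $d\rho_j$. This contradicts transversality at $f(x)$. ∎

*Proof of Theorem 1.* (a) Let $p\in\partial D$ and $j\in I(p)$. By transversality, the functions $\rho_i$ with $i\in I(p)\setminus\{j\}$ are part of a coordinate system on $M_j$ at $p$. The part of a small coordinate ball on which they are all negative is convex and lies in $R$. By Lemma 3 it is a patch. The closures of these patches, for $j\in I(p)$, cover a neighborhood of $p$ in $\partial D$. Hence $\partial D$ is the union of the closures of finitely many patches.

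Let $z\in D$, and let $x$ be a nearest boundary point. Lemma 2, with $\kappa=1/3$, applies on $B(z,\delta(z)/2)$. By Cauchy's estimates,
$$|\partial^\alpha f(z)|\le C_{\alpha,N}\left(1+\delta(z)^{\theta N-|\alpha|}\right),$$
where $\theta$ does not depend on $z$ or $N$. Taking $N\ge|\alpha|/\theta$, we see that every derivative of $f$ is bounded on $D$. Since $D$ is Lipschitz, $f\in C^\infty(\overline D)$.

By Corollary 2, $\operatorname{Jac}f\ne0$ on $\partial D$. Its zero set is thus a compact complex hypersurface in $D$. As $n\ge2$, it is empty.

(b) Let $p\in\partial D$, and use the coordinates (1). Choose a direction $e\in\mathbf R^{2n-1}$ at which the lowest order homogeneous term of each nonzero germ $\phi_i-\phi_j$ does not vanish. On a sufficiently narrow and short open convex cone about $e$, none of these germs has a zero. So a single $\phi_j$ realizes the maximum in (1) throughout the cone.

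The graph of $\phi_j$ over the cone lies in $R$. By Lemma 3 it is a patch $O$, and $p\in\overline O$. Corollary 2 extends $f|_O$ holomorphically to a neighborhood of $p$, with nonzero Jacobian at $p$. The intersection of $D$ with a small box is connected, so the extension agrees with $f$ there by boundary uniqueness.

After shrinking, these local extensions glue to an extension of $f$ near $\overline D$. Its Jacobian has no zero in $D$, for the same reason as in (a). ∎

The following example shows that pseudoconvexity of the faces would not suffice. Let $L\subset\mathbf C$ be the intersection of two discs whose boundaries cross at interior angle $\beta<\pi$, and let $g\colon\Delta\to L$ be conformal. Then $(g(z_1),z_2)$ maps $\Delta^2$ biholomorphically onto $L\times\Delta$. Both domains are convex, with transversal real analytic faces. The mapping is continuous on the closure, but it is not Lipschitz, because $g$ behaves like a power with exponent $\beta/\pi$ at the preimage of a vertex. The mapping $g$ itself shows that $n\ge2$ is needed.

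## 3. Proof of Theorem 2

We first recall Fefferman's defining function. For a real function $\rho$, put
$$J(\rho)=(-1)^n\det\begin{pmatrix}\rho&\rho_{\bar k}\\ \rho_j&\rho_{j\bar k}\end{pmatrix}.$$

**Theorem** ([F2]). *A smooth strictly pseudoconvex hypersurface has a smooth defining function $\rho$, positive on the pseudoconvex side, with $J(\rho)=1+O(\rho^{n+1})$. It is unique modulo $O(\rho^{n+2})$, and it may be taken real analytic if the hypersurface is. For a locally biholomorphic $f$ and any smooth real function $\psi$,*
$$J\big(|\operatorname{Jac}f|^{-2/(n+1)}\,\psi\circ f\big)=J(\psi)\circ f .$$

From now on, $\rho,\rho'$ denote such functions for $M,M'$. Let $f$ be a smooth local CR diffeomorphism, extended holomorphically to the side $\rho>0$. It maps this side to the side $\rho'>0$. Let $U$ be a local branch of $(\operatorname{Jac}f)^{-1/(n+1)}$. The uniqueness above concerns only Taylor coefficients along $M$, and $n+2\ge4$. Hence
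$$|U|^2\,\rho'\circ f=\rho+O(\rho^4).\tag{2}$$

For $X=X_0(1,z)\in\mathbf C^{n+1}$, put $H(X)=|X_0|^2\rho(z)$. Let $g_X$ be the Hermitian form $(\partial_a\partial_{\bar b}H)$. It is nondegenerate for $z$ near $M$, since its determinant is $\pm J(\rho)$. Define a symmetric bilinear map $\Gamma_X$ by
$$g_X(\Gamma_X(\xi,\eta),\zeta)=\sum\partial_a\partial_b\partial_{\bar c}H(X)\,\xi_a\eta_b\bar\zeta_c .$$
Since $H(\lambda X)=|\lambda|^2H(X)$, we have
$$g_{\lambda X}=g_X,\qquad \Gamma_{\lambda X}=\lambda^{-1}\Gamma_X,\qquad \Gamma_X(X,\cdot)=0 .\tag{3}$$
For $z\in M$ and $X=(1,z)$, Euler's identity also gives
$$g(X,X)=0,\qquad g((0,v),X)=\partial\rho(v),\qquad g((0,v),(0,h))=\mathcal L(v,h),\tag{4}$$
where $\mathcal L(v,h)=\sum\rho_{j\bar k}v_j\bar h_k$. The form $\mathcal L$ is negative definite on $\ker\partial\rho$. The objects $H',g',\Gamma',\mathcal L'$ are defined in the same way from $\rho'$.

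We lift $f$ to the homogeneous mapping
$$F(X)=X_0\,U(z)\,(1,f(z)),$$
and put $A(z)=dF(1,z)$. Then $\det A=U^{n+1}\operatorname{Jac}f=1$, and $A(z)(1,z)=U(z)(1,f(z))$.

**Lemma 4.** *At each point $z\in M$, the matrix $A$ is an isometry from $g_{(1,z)}$ to $g'_{(1,f(z))}$. For $v\in\mathbf C^n$, its holomorphic derivative in the direction $v$ is*
$$\partial_vA=A\,\Gamma_{(1,z)}((0,v),\cdot)-\Gamma'_{(1,f(z))}((0,\partial_vf),A\,\cdot).\tag{5}$$

*Proof.* By (2), the functions $H'\circ F$ and $H$ have the same derivatives up to order three over $M$. Equality of the mixed second derivatives is the first assertion. Equality of the derivatives $\partial_a\partial_b\partial_{\bar c}$ gives
$$g'\big(d^2F(\xi,\eta)+\Gamma'_F(A\xi,A\eta),\,A\zeta\big)=g(\Gamma(\xi,\eta),\zeta)=g'(A\Gamma(\xi,\eta),A\zeta).$$
Hence
$$d^2F(\xi,\eta)=A\Gamma(\xi,\eta)-\Gamma'_F(A\xi,A\eta).$$
For $\xi=(0,v)$ we have $A\xi=(\partial_vU)(1,f)+U(0,\partial_vf)$, and (5) follows from (3). ∎

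Now let $\gamma$ and $f$ be as in Theorem 2, and continue a branch of $U$ along $\gamma$. Put
$$w=f\circ\gamma,\qquad y=\dot w,\qquad q=\dot U/U .$$
By (5),
$$|\dot A|\le C(1+|y|)\,|A| .\tag{6}$$
Thus the problem is to bound the length of the curve $w$ when only its diameter is known to be small. The next two lemmas do this.

**Lemma 5.** *There is $C_0\ge1$, depending only on $M,M',K,K',B$, such that*
$$|\dot y+2qy|\le C_0(1+|y|^2),\qquad |\dot q+q^2|\le C_0(1+|q|+|y|^2).\tag{7}$$

*Proof.* All constants in this proof depend only on the data listed. Put $X=(1,\gamma)$ and $Z=F(X)=U(1,w)$. Then
$$Z=AX,\qquad \dot Z=A\dot X=qZ+U(0,y),\qquad \ddot Z=(\dot q+q^2)Z+U(0,\dot y+2qy).\tag{8}$$

We first draw two inequalities from the fact that $A$ is an isometry. Let $\tau=g(\dot X,X)=\partial\rho(\dot\gamma)$. By admissibility, $C^{-1}\le|\tau|\le C$. By (4) and (8),
$$\tau=g'(\dot Z,Z)=|U|^2\,\partial\rho'(y).$$
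Write $y=y_1+y_2$, with $y_1\in\ker\partial\rho'$ and $y_2$ in its Euclidean orthogonal complement. Then $|y_2|$ is comparable to $|U|^{-2}$. In particular,
$$|U|^{-2}\le C|y|.\tag{9}$$
Next,
$$g(\dot X,\dot X)=g'(\dot Z,\dot Z)=2\operatorname{Re}(\bar q\tau)+|U|^2\mathcal L'(y,y),$$
and the left side is bounded. Strict pseudoconvexity gives $|y|^2\le C|\mathcal L'(y,y)|+C|y||y_2|$. Hence
$$|U|^2|y|^2\le C(1+|q|+|y|).\tag{10}$$

We now compute $\ddot Z$ in a second way. By (5), (3) and (8),
$$\ddot Z=A\big(\ddot X+\Gamma_X(\dot X,\dot X)\big)-U\,\Gamma'_{(1,w)}((0,y),(0,y)).\tag{11}$$
The Gram determinant of $X,\dot X$ with respect to $g$ is $-|\tau|^2$. So we can write
$$\ddot X+\Gamma_X(\dot X,\dot X)=aX+b\dot X+e,\qquad g(e,X)=g(e,\dot X)=0,$$
with $a,b,e$ bounded.

Since $U\ne0$, we can also write $Ae=cZ+(0,h)$. We use the isometry three times.

- From $g'(Ae,Z)=0$ we get $\partial\rho'(h)=0$.
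- Hence $\mathcal L'(h,h)=g'(Ae,Ae)=g(e,e)$, and so $|h|\le C$.
- From $g'(Ae,\dot Z)=0$ we get $c\bar\tau+\overline U\mathcal L'(h,y)=0$, and so $|c|\le C|U||y|$.

The last term of (11) has the form $c_1Z+U(0,h_1)$ with $|c_1|+|h_1|\le C|y|^2$. Comparing (11) with (8), we obtain
$$\dot q+q^2=a+bq+c+O(|y|^2),\qquad \dot y+2qy=by+h/U+O(|y|^2).$$
By (10), $|c|\le C(1+|q|+|y|)$. By (9), $|h/U|\le C|y|^{1/2}$. This proves (7). ∎

If the right sides of (7) are replaced by zero, then $U$ is affine in $t$ and $w$ is a linear fractional parametrization of an arc of a circle or a line. Its speed may be very large, but the circle is traversed at most once. The next lemma shows that enough of this picture survives the error terms.

**Lemma 6.** *For every $C_0\ge1$ there is $\epsilon>0$ with the following property. Let $0<\ell_0\le\ell\le1$, and let $y\colon[0,\ell]\to\mathbf C^n$ and $q\colon[0,\ell]\to\mathbf C$ be $C^1$ functions satisfying (7). If $\big|\int_{t_1}^{t_2}y\,dt\big|\le\epsilon$ for all $t_1,t_2$, then*
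$$\int_0^\ell|y|\,dt\le C(C_0,\ell_0).$$

*Proof.* Put $\eta=1/(100C_0)$ and $k=2/\ell_0$.

**Claim 1.** *If $\epsilon$ is small enough in terms of $C_0$, then $|y|\le\max(\eta|q|,k)$ on $[0,\ell]$.*

Suppose that $v=|y(t_0)|$ exceeds both $\eta|q(t_0)|$ and $k$. The functions
$$Y(s)=v^{-1}y(t_0+s/v),\qquad Q(s)=v^{-1}q(t_0+s/v)$$
are defined on $[0,1]$ or on $[-1,0]$. They satisfy $|Y(0)|=1$, $|Q(0)|\le1/\eta$, and
$$\left|\frac{dY}{ds}\right|\le2|Q||Y|+C_0(1+|Y|^2),\qquad \left|\frac{dQ}{ds}\right|\le|Q|^2+C_0(1+|Q|+|Y|^2).$$
So there is $s_0=s_0(C_0)\in(0,1]$ such that $|Y(s)-Y(0)|\le1/2$ for $|s|\le s_0$. Since $y\,dt=Y\,ds$, the integral of $y$ over some interval has modulus at least $s_0/2$. The claim follows with $\epsilon=s_0/4$.

Put $q_0=k/\eta\ge200C_0$. Where $|q|\le2q_0$, Claim 1 gives $|y|\le2k$. It remains to integrate $|y|$ over those components $E$ of $\{|q|>q_0\}$ which meet $\{|q|>2q_0\}$.

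On $\overline E$ we have $|y|\le\eta|q|$. By (7), the function $p=1/q$ satisfies
$$|\dot p-1|\le C_0\left(q_0^{-2}+q_0^{-1}+\eta^2\right)\le\frac1{100}.\tag{12}$$
Unless $E=[0,\ell]$, the function $|p|$ takes both values $1/q_0$ and $1/(2q_0)$ on $\overline E$, so $E$ has length at least $1/(3q_0)$. Thus there are at most $3q_0$ such components, and the following claim finishes the proof.

**Claim 2.** *For each such component, $\int_E|y|\,dt\le64(1+C_0)$.*

Let $|p|$ attain its minimum $\mu>0$ on $\overline E$ at $t_0$, and put $\sigma=\mu+|t-t_0|$. By (12),
$$\max\big(\mu,\ 0.99\,|t-t_0|-\mu\big)\le|p|\le\mu+1.01\,|t-t_0|,$$
and therefore $\sigma/4\le|p|\le2\sigma$.

The function $\varphi=p^2y$ satisfies
$$\dot\varphi=p^2(\dot y+2qy)+2(\dot p-1)\,q\varphi .$$
Using (7), (12) and $|y|\le\eta|q|$, we get
$$|\dot\varphi|\le C_0|p|^2+\frac3{100}|q||\varphi|\le4C_0\sigma^2+\frac{|\varphi|}{2\sigma}.$$
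Also $|\varphi(t_0)|\le\eta\mu\le\mu$. Gronwall's inequality, applied on each side of $t_0$, gives $|\varphi|\le\mu^{1/2}\sigma^{1/2}+2C_0\sigma^3$. Hence
$$|y|\le16\,\mu^{1/2}\sigma^{-3/2}+32\,C_0\sigma .$$
The integral of the first term is at most $64$, whatever the value of $\mu$. Since $\sigma\le2$, the integral of the second is at most $64C_0$. ∎

*Proof of Theorem 2.* Take $C_0$ from Lemma 5 and $\epsilon$ from Lemma 6. Then $\int|y|\,dt$ is bounded in terms of $\ell_0$ and the fixed data. The matrix $A(\gamma(0))$ is bounded in terms of $\Lambda$ and $K$. By (6), $A$ is bounded along $\gamma$, and so is $A^{-1}$, because $\det A=1$. From $A(1,z)=U(1,f)$ we conclude that $U$ and $U^{-1}$ are bounded along $\gamma$. This is the assertion about $\operatorname{Jac}f$.

To estimate the derivatives, regard $(z,A)$ as independent variables. Consider the open set on which $z$ is near $K$, the first component of $A(1,z)$ is nonzero, and the point of $\mathbf C^n$ with homogeneous coordinates $A(1,z)$ is near $K'$. We have shown that $(z,A(z))$ stays, along $\gamma$, in a compact subset of this set which depends only on the permitted data.

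The identities
$$A(1,z)=U(1,f),\qquad A(0,v)=(\partial_vU)(1,f)+U(0,\partial_vf)$$
express $f$ and its first derivatives as fixed smooth functions of $(z,A)$. So (5) takes the form
$$\partial_jA=\Phi_j(z,A)\quad\text{on }M,$$
with smooth $\Phi_j$ independent of $f$.

The vector fields
$$T_j=\frac{\partial}{\partial z_j}-\frac{\rho_j}{\sum_i|\rho_i|^2}\sum_i\rho_i\frac{\partial}{\partial\bar z_i},\qquad\text{where }\rho_i=\frac{\partial\rho}{\partial z_i},$$
are tangent to $M$ and act as $\partial_j$ on holomorphic functions. Both $T_jA$ and $T_j\overline A$ are fixed smooth functions of $(z,A)$ on $M$. Hence there are smooth complex vector fields $V_j$ in the variables $(z,A)$, independent of $f$, such that
$$T_j\big[\Psi(z,A(z))\big]=(V_j\Psi)(z,A(z))\quad\text{on }M$$
for every smooth $\Psi$.

It follows that $\partial^\alpha f$ on $M$ is obtained by applying $|\alpha|$ of the fields $V_j$ to a fixed function and evaluating at $(z,A(z))$. This bounds $\partial^\alpha f$ along $\gamma$.

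If $M,M'$ are real analytic, so are that function and the $V_j$. Cauchy's estimates for iterated analytic vector fields then give
$$|\partial^\alpha f|\le C^{|\alpha|+1}|\alpha|!$$
on some neighborhood of $\gamma$ in $M$, with $C$ depending only on the permitted data. So the Taylor series of $f$ at each point of $\gamma$ converges on a ball of fixed radius and represents $f$ near that point. ∎

We now turn to the corollaries, beginning with the one used in Section 2.

*Proof of Corollary 2.* By [PT], $f$ is a smooth local diffeomorphism on $O$. Let $x\in\partial O$, and take a chart at $x$ in which $O$ is a Lipschitz epigraph. There is an open cone of directions $e$ such that $z+te\in O$ for all $z\in\overline O$ near $x$ and all small $t>0$. Choose such an $e$ which is not complex tangential at $x$.

For $\ell$ small and $z\in O$ close to $x$, the curves
$$\gamma_z(t)=z+(\ell-t)e,\qquad 0\le t\le\ell,$$
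lie in $O$ and are admissible, with $K=\overline O$ and with $B$ independent of $z$ and $\ell$. Take $K'=f(\overline O)$. By uniform continuity, we can fix $\ell$ so small that $\operatorname{diam}f(\gamma_z)\le\epsilon$. The initial points $z+\ell e$ lie in a compact subset of $O$, so one value of $\Lambda$ serves for all $z$.

By Theorem 2, $|\operatorname{Jac}f|^{-1}$ and all $\partial^\alpha f$ are bounded on $O$ near $x$. Since $O$ is Lipschitz, each $\partial^\alpha f$ is a Lipschitz function there and extends continuously.

In the real analytic case, the Taylor series of $f$ at a point $z\in O$ close to $x$ converges on a fixed box about $x$. We may choose the box so that its intersection with $O$ is connected. The series then represents $f$ on that intersection. ∎

*Proof of Corollary 1.* By Theorem 1, $f$ extends to a diffeomorphism of a neighborhood of $p$ whose differential at $p$ is complex linear. It maps $\partial D$ into $\partial D'$ and $D$ into $D'$. Both boundaries are topological manifolds of the same dimension. By invariance of domain, the germ of $\partial D$ is mapped onto the germ of $\partial D'$, and hence the germ of $D$ onto that of $D'$. Thus $df(p)$ maps one tangent cone onto the other. For transversal faces, the facets of the tangent cone determine the forms $d\rho_j(p)$, $j\in I(p)$, up to positive factors. So the complex rank of the forms $\partial\rho_j(p)$ and their number are preserved. Finally, $f$ maps $\partial D$ onto $\partial D'$, because it is surjective and continuous on $\overline D$. ∎

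*Proof of Corollary 3.* We use a homotopy argument which goes back to Pinchuk (cf. [P2]). By Theorem 1, $f$ is an unbranched covering, say of degree $d$. Hence the image of $\pi_1(D)$ under the iterate $f^i$ has index $d^i$.

The closure $\overline D$ is a compact topological manifold with boundary. It is therefore a neighborhood retract in $\mathbf C^n$, and there is a compact set $S\subset D$ for which the inclusions $S\subset D\subset\overline D$ are homotopy equivalences. By Montel's theorem, there are $i<j$ such that $f^i$ and $f^j$ are as close as we wish on $S$. They are then homotopic as mappings into $\overline D$. The corresponding subgroups of $\pi_1(D)$ are conjugate, so $d^i=d^j$ and $d=1$. ∎
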